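# Null distributions of separability statistics in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood ratio, Wald and Frobenius norm tests for separability of the covariance of a $K\times I$ Gaussian matrix rest on limit theorems in which $K$ and $I$ are fixed and the sample size $N$ grows. We give explicit approximations to all three null distributions that are uniform in $K$ and $I$. For the Wald and likelihood ratio statistics they cover all dimensions for which the statistic is defined and nondegenerate. We also determine exactly when the classical chi-square limit survives. It does so for the likelihood ratio statistic if and only if $(KI)^2=o(N)$, and for the Wald statistic if and only if $KI=o(N)$. After the Wald statistic is multiplied by $(N-1)/N$, the condition becomes $K/I+I/K=o(N)$. For the Frobenius statistic, with a mild restriction on the aspect ratio, the weighted chi-square law holds whenever the effective rank of the covariance is $o(N)$. No larger order suffices.

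## 1 Introduction

A space–time covariance is separable if it is the product of a spatial and a temporal covariance. For data recorded at $K$ locations and $I$ times, this means that the covariance matrix is $\Sigma=V\otimes U$, where $U$ is $K\times K$ and $V$ is $I\times I$. The assumption makes estimation possible when $p=KI$ is far larger than the number $N$ of replications. It therefore has to be tested in just those situations where fixed-dimensional asymptotics are in doubt.

Likelihood ratio tests were studied by Lu and Zimmerman (2005) and Mitchell, Genton and Gumpertz (2006). Aston, Pigoli and Tavakoli (2017) and Bagchi and Dette (2020) test the separability of a fixed covariance operator. Virta and Matsuda (2026) treat matrix elliptical data of fixed dimension.

Our starting point is the theorem of Constantinou, Kokoszka and Reimherr (2017). Let $\widehat\Sigma$ and $\widehat V\otimes\widehat U$ be the unrestricted and the separable Gaussian maximum likelihood estimators. Let $W$ be the fixed-dimensional asymptotic covariance of $\sqrt N\,\mathrm{vec}(\widehat\Sigma-\widehat V\otimes\widehat U)$, and let $\gamma_j$ be its eigenvalues. Put
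$$T_L=N\{\log\det(\widehat V\otimes\widehat U)-\log\det\widehat\Sigma\},\qquad T_F=N\|\widehat\Sigma-\widehat V\otimes\widehat U\|_F^2,$$
$$T_W=N\,\mathrm{vec}(\widehat\Sigma-\widehat V\otimes\widehat U)^\top\,\widehat W^{+}\,\mathrm{vec}(\widehat\Sigma-\widehat V\otimes\widehat U),$$
$$d=d(K,I)=\tfrac12p(p+1)-\tfrac12K(K+1)-\tfrac12I(I+1)+1 .$$

**Theorem 1.1** (Constantinou, Kokoszka and Reimherr). *For Gaussian data with fixed $K,I$ and fixed separable covariance, $T_L$ and $T_W$ converge in law to $\chi^2_d$. The statistic $T_F$ converges to $\sum_j\gamma_j\chi^2_1(j)$, where the $\chi^2_1(j)$ are independent.*

We remove the restriction to fixed dimensions from all three assertions. The main difficulty is the Wald statistic. Its centering must account for the estimation of about $(K^2+I^2)/2$ parameters, and $\widehat V$ need not be consistent. We profile out one factor exactly, which leaves a uniformly distributed subspace, and compute the effect of the other factor by integration by parts on the Grassmannian. Passing to orthogonal complements then carries the result up to the threshold at which the estimator ceases to exist.

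The closest work is that of Sung and Hoff (2025) and Masak, Mayrhofer and Radojičić (2026). Both test the sphericity of the separably whitened sample covariance, the *core* of Hoff, McCormack and Zhang (2023), and both develop theory for $K,I\asymp\sqrt N$. Sung and Hoff obtain a null limit for its largest eigenvalue. Masak et al. use a multiple of $T_W$ and prove consistency. They note that no simple form of its high-dimensional null distribution is available, and they calibrate it by simulation. Theorem 2.1(i) supplies that distribution. For unstructured hypotheses, analogous results are due to Ledoit and Wolf (2002), Jiang and Yang (2013) and He, Meng, Zeng and Xu (2021).

Several of our tools come from elsewhere. The passage to complements is the castling transform, which Derksen, Makam and Walter (2022) used to study existence of the estimator. The strong convexity analysis of the likelihood is due to Franks, Oliveira, Ramachandran and Walter (2026). Localizing a constrained estimator by equivariance and Lipschitz concentration is the method of He and Cheng (2026). We also use the dyadic argument of Bilu and Linial (2006), and Stein's method for Laplace eigenfunctions as in Meckes (2009).

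Section 2 states the results and Section 3 applies them to functional data. The proofs are in Appendices A and B.

## 2 Multivariate theory

**Assumption 2.1.** The $K\times I$ matrices $X_1,\dots,X_N$ are iid normal with positive definite covariance $\Sigma=V\otimes U$, and $K,I\ge2$. The dimensions, the mean, $U$ and $V$ may depend on $N$ in any way.

Set $n=N-1$. We write $\xi\approx\xi'$ if $\sup_x|\Pr(\xi\le x)-\Pr(\xi'\le x)|\to0$ as $N\to\infty$. Since the parameter sequences are arbitrary, such statements are uniform in the parameters.

With $\bar X$ the sample mean, the likelihood equations are
$$\widehat U=\frac1{NI}\sum_i(X_i-\bar X)\widehat V^{-1}(X_i-\bar X)^\top,\qquad \widehat V=\frac1{NK}\sum_i(X_i-\bar X)^\top\widehat U^{-1}(X_i-\bar X).\tag{2.1}$$
Every solution maximizes the likelihood, by geodesic convexity (Wiesel, 2012). Derksen and Makam (2021) proved that the maximizer $\widehat V\otimes\widehat U$ exists and is unique almost surely if
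$$n>K/I+I/K.\tag{2.2}$$
They also proved that if $n\ge3$ and (2.2) fails, the likelihood is almost surely unbounded unless $K^2+I^2-nKI=\gcd(K,I)^2$. In that exceptional case $T_W$ is constant; see Lemma B.1. So (2.2) is the whole range of interest.

Let $\Pi$ be the orthogonal projection onto the symmetric $p\times p$ matrices whose two partial traces vanish, and let $\mathcal L(R)=\Sigma^{1/2}R\Sigma^{1/2}$. Then $W=2\mathcal L\Pi\mathcal L$, as the linearization in Section B.3 confirms. We take $\widehat W$ to be this expression evaluated at the null estimate $\widehat V\otimes\widehat U$. Put
$$\widehat C=(\widehat V\otimes\widehat U)^{-1/2}\,\widehat\Sigma\,(\widehat V\otimes\widehat U)^{-1/2}.$$
Equations (2.1) say that $\widehat C-\mathbf I_p$ lies in the range of $\Pi$. Hence
$$T_W=\tfrac N2\|\widehat C-\mathbf I_p\|_F^2 .$$

The law of $T_W$ is described through a *reduced pair* of dimensions. Order $K,I$ as $k\le m$. While $m>nk/2$, replace $m$ by $nk-m$ and reorder. Each step decreases $k+m$. It also preserves $nkm-k^2-m^2$, which is positive under (2.2), so both entries stay positive. The process ends with $1\le k\le m\le nk/2$. For this pair put
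$$q=km,\qquad\rho=\frac m{nk},\qquad d_*=d(k,m),$$
$$\mu_W=d_*-\frac{\rho m(k-1)}2+\frac{p(p-n)-q(q-n)}2 .$$

For $T_L$, assume without loss of generality that $K\le I$. For $0\le i<I$ and $0\le l<K$ put
$$a_{il}=\frac{n-iK-l}2,\qquad b_{il}=\frac n2-\frac i{2K}+\frac lK .$$
With $\psi$ the digamma function and $e_K=K(K+1)/2-1$, put
$$\mu_L=N\sum_{i,l}\{\psi(b_{il})-\psi(a_{il})\}-e_K,\qquad \sigma_L^2=N^2\sum_{i,l}\{\psi'(a_{il})-\psi'(b_{il})\}-2e_K .$$

Finally, let $r=(\operatorname{tr}\Sigma)^2/\operatorname{tr}\Sigma^2$ be the effective rank of $\Sigma$.

**Theorem 2.1.** *Let Assumption 2.1 hold.*

*(i) Suppose (2.2) holds. If $k=1$, then $T_W$ is almost surely constant. If $k\ge2$, then*
$$\frac nN\,T_W\approx\mu_W+(1-\rho)(\chi^2_{d_*}-d_*).$$

*(ii) If $n\ge p$, then*
$$T_L\approx\mu_L+\sigma_L\,\frac{\chi^2_d-d}{\sqrt{2d}} .$$

*(iii) If $\max(K,I)\le\frac n2\min(K,I)$ and $r=o(N)$, then*
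$$T_F\approx\sum_j\gamma_j\chi^2_1(j).$$

The condition in (ii) is necessary for $T_L$ to be finite. Part (iii) needs no bound on $p$ or on condition numbers. The next corollary locates the exact limits of the first two assertions of Theorem 1.1.

**Corollary 2.2.** *Let Assumption 2.1 hold, with $n\ge p$ in (a) and with (2.2) in (b) and (c). Then:*

*(a) $T_L\approx\chi^2_d$ if and only if $(KI)^2/N\to0$;*

*(b) $T_W\approx\chi^2_d$ if and only if $KI/N\to0$;*

*(c) $\frac{N-1}NT_W\approx\chi^2_d$ if and only if $(K/I+I/K)/N\to0$.*

In particular, for square matrices the chi-square limit in (c) holds however fast the dimension grows.

The order $N$ in Theorem 2.1(iii) cannot be increased. Take $K=I$, $\Sigma=\mathbf I_p$ and $p/N\to\infty$, so that $r=p$. By homogeneity, $T_F$ is the product of $(\chi^2_{np})^2$ and an independent variable. The spread of $\log T_F$ is therefore at least of order $(np)^{-1/2}$. The approximating variable is $2\chi^2_d$, and its logarithm has spread of the smaller order $1/p$. So the approximation fails.

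We do not find the law of $T_F$ outside the range in (iii), where, as in Theorem 1.1, the weights are the true ones. We also do not treat bounded $N$ or non-Gaussian data.

## 3 Tests for functional data

Suppose $N$ independent copies of a Gaussian space–time field are observed at $K$ locations. Evaluate each curve at $I$ time points, or project it on $I$ deterministic basis functions. Under separability, the resulting matrices satisfy Assumption 2.1 whenever their covariance is nonsingular. Theorem 2.1 allows any $I$ satisfying (2.2), so $KI$ need not be reduced below $N$.

**Procedure 3.1.**

1. Solve (2.1) and set $Y_i=\widehat U^{-1/2}(X_i-\bar X)\widehat V^{-1/2}$.
2. Compute $T_W=\frac N2\{N^{-2}\sum_{i,j}(\operatorname{tr}Y_i^\top Y_j)^2-p\}$.
3. Find the reduced pair. If $k=1$, the statistic is uninformative and $I$ should be changed.
4. Refer $d_*+(nT_W/N-\mu_W)/(1-\rho)$ to the upper tail of $\chi^2_{d_*}$.

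The corrections can be large. For $N=100$ years of daily records at $11$ stations, $(k,m)=(11,365)$ and $\rho\approx0.335$. The factor $n/N$ moves the statistic by about $20$ standard deviations of $\chi^2_d$. The factor $1-\rho$ shrinks the spread by a third.

## Appendix A. Estimates on the Grassmannian

Throughout, $n\to\infty$, $D=nk$ and $2\le k\le m\le D/2$. The letters $c,C$ denote absolute constants and $1$ denotes an identity matrix. The norm $\|\cdot\|$ is the Frobenius (Hilbert–Schmidt) norm. Put
$$\rho=\frac mD,\quad\nu=\frac mk,\quad\varepsilon=(n\nu)^{-1/2},\quad\eta=n^{-1/5},\quad\bar s=\frac mn+\frac1k,\quad\theta=\frac{m(D-m)}{(D-1)(D+2)} .$$
Then $\nu=n\rho\ge1$ and $n\theta=\nu(1-\rho)(1+O(1/D))$. We write $x\prec y$ if $(E|x|^j)^{1/j}\le C_jy$ for every fixed $j$. Such bounds can be multiplied, by Hölder's inequality.

Let $P=QQ^\top$ be a uniformly distributed orthogonal projection of rank $m$ on $\mathbb R^n\otimes\mathbb R^k$, where $Q^\top Q=1$. Let $P_1$ ($n\times n$) and $P_2$ ($k\times k$) be its partial traces, and let $P^\Gamma$ be its partial transpose, so that $\|P^\Gamma\|^2=m$. Put
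$$Z=P_1-\tfrac mn1,\qquad B=P_2-\nu1,\qquad s=\|P_1\|_{op}.$$

Unless stated otherwise, $M$ and $A$ are traceless symmetric matrices of orders $n$ and $k$. We write $\tilde M=M\otimes1$ and $\tilde A=1\otimes A$. The sums $\sum_M$ and $\sum_A$ run over orthonormal bases. With $c_j=(j+1)/2-1/j$, we have $\sum_MM^2=c_n1$, $\sum_AA^2=c_k1$, and
$$\sum_M\tilde MP\tilde M=\frac{1\otimes P_2+P^\Gamma}2-\frac Pn,\qquad\sum_A\tilde AP\tilde A=\frac{P_1\otimes1+P^\Gamma}2-\frac Pk .\tag{A.1}$$
Also $\|\tilde MP\|^2\le s\|M\|^2$ and $\|\tilde AP\|^2\le\|P_2\|_{op}\|A\|^2$.

Tangent vectors at $P$ are matrices $\tau=(1-P)\tau P$. Such a vector moves $P$ with velocity $\tau+\tau^\top$ and has length $\|\tau\|$. For $D\times D$ matrices $G,G'$ put
$$\xi_G=(1-P)GP,\quad\partial_Gf=\langle\nabla f,\xi_G\rangle,\quad\ell_G=\operatorname{tr}G(P-\rho1),\quad h(G,G')=\langle\xi_G,\xi_{G'}\rangle .$$
Tildes are omitted in these four symbols. For symmetric $G$, differentiation gives $\nabla\ell_G=2\xi_G$ and $\Delta\ell_G=-2D\ell_G$. Hence, for Lipschitz $f$,
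$$E\,\partial_Gf=D\,E\,f\ell_G .\tag{A.2}$$
For traceless symmetric $G,G'$, invariance and $\|P-\rho1\|^2=m(1-\rho)$ give
$$E\ell_G^2=2\theta\|G\|^2/D,\qquad Eh(G,G')=\theta\langle G,G'\rangle .\tag{A.3}$$

The Grassmannian has Ricci curvature $D-2$. So an $L$-Lipschitz function satisfies $\Pr(|f-Ef|>t)\le2e^{-cDt^2/L^2}$, and $\operatorname{Var}f\le CD^{-1}E|\nabla f|^2$ (Ledoux, 2001). Applying the latter to coordinates and then to powers of $\|f-Ef\|$ shows, for vector-valued $f$, that
$$\|\nabla f\|\prec y\quad\text{implies}\quad\|f-Ef\|\prec y/\sqrt D .\tag{A.4}$$
A traceless symmetric matrix function that is equivariant under $O(n)$ or $O(k)$ has mean zero. We use this without further comment.

Define linear maps $H$ and $\mathcal K$ by $\langle A,HA'\rangle=h(A,A')$ and $\langle A,\mathcal KM\rangle=h(A,M)$. Put
$$\mathcal O_t=\{\|B\|_{op}\le t\eta\nu,\ \|H-n\theta1\|_{op}\le t\eta\nu\}.$$

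**Lemma A.1.** *We have $\|B\|_{op}\prec\nu\varepsilon$, $s\prec\bar s$, $\|Z\|^2\prec\nu$, $\|\mathcal K\|^2\prec m$ and $\|\mathcal KZ\|^2\prec\bar s\rho$. Moreover, $\Pr(\mathcal O_1^c)\le Ce^{-c\sqrt n\,m}$.*

*Proof.* For a unit vector $u$, the function $(u^\top P_2u)^{1/2}=\|(1\otimes uu^\top)P\|$ is $\sqrt2$-Lipschitz and has second moment $\nu$. A union bound over a $1/4$-net of size $9^k$ gives the moment and tail bounds for $B$. The same argument for $P_1$ gives $\sqrt s\prec\sqrt{m/n}+\sqrt{n/D}$.

Next, $\|\nabla Z\|^2\le4c_nm$. From $h(M,A)=\operatorname{tr}P\tilde M\tilde A-\operatorname{tr}P\tilde MP\tilde A$ we get
$$\sum_A|\nabla h(M,A)|^2\le C\sum_A(\|\tilde A\tilde MP\|^2+\|\tilde AP\tilde M\|^2)\le Ck\|\tilde MP\|^2 .$$
Thus $\|\nabla\mathcal K\|^2\le CDm$ and $\|\nabla(\mathcal KZ)\|^2\le Cs(\|\mathcal K\|^2+k\|Z\|^2)$. The remaining moment bounds follow from (A.4).

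It remains to bound $H$. Let $\mathcal S_j$ be the set of symmetric $k\times k$ matrices of rank at most $j$ and operator norm at most $1$. Put $b=h-Eh$ and $\alpha=n^{-1/4}$. Work on the event $\{\|P_2\|_{op}\le2\nu\}$, and let $A\in\mathcal S_j$, $A'\in\mathcal S_{j'}$ with $j\le j'$.

The trace norm of $P\tilde AP$ is at most $2\nu j$, so $|b(A,A')|\le C\nu j$. The identity
$$P-P'=P(P-P')+(P-P')P'\tag{A.5}$$
shows that $h(A,A')$ is $C\sqrt{\nu j}$-Lipschitz on the event. Extend it with the same Lipschitz constant and bound. This changes its mean by $O(nje^{-cnm})$. Consequently $|b(A,A')|\le\alpha\nu\sqrt{jj'}$ on the event, outside a set of probability $2e^{-c\sqrt n\,mj'}$.

The set $\mathcal S_j$ has an $\alpha$-net in operator norm of size $(C/\alpha)^{Ckj}$, and the approximation errors lie in $\alpha\mathcal S_{2j}$. Take a union bound over the nets and over $j,j'$. With the required probability,
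$$|b(A,A')|\le C\nu\sqrt{jj'}\,\min\{\alpha,\sqrt{j/j'}\}$$
for all such $A,A'$.

Now order the eigenvalues of an arbitrary $A$ by decreasing modulus. Write $A=\sum_iA_i$, where $A_i$ carries those with indices in $[2^i,2^{i+1})$. Then $\sum_i2^i\|A_i\|_{op}^2\le2\|A\|^2$. Summing the last display over pairs of blocks gives $|b(A,A)|\le C\nu\alpha\log(1/\alpha)\|A\|^2$. Finally, $\alpha\log(1/\alpha)=o(\eta)$. ∎

For an invertible $k\times k$ matrix $g$, identified with $1\otimes g$, let $g\cdot P$ be the projection onto the range of $gP$.

**Lemma A.2.** *Let $\|P_2\|_{op}\le2\nu$. Let $g$ be symmetric with $a=\|g-1\|_{op}\le1/2$, and mark quantities at $P'=g\cdot P$ by a prime. Put $[G]=\|\tilde MP\|$ for $G=\tilde M$, and $[G]=\sqrt\nu\|A\|$ for $G=\tilde A$, where $A$ is any $k\times k$ matrix. Then*
$$\|P'-P\|\le Ca\sqrt m,\qquad\|G(P'-P)\|+\|\xi'_G-\xi_G\|+\|g\xi'_Gg^{-1}-\xi_G\|\le Ca[G].$$
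*In particular, $\|H'-H\|_{op}\le Ca\nu$ and $\|(\mathcal K'-\mathcal K)M\|\le Ca\sqrt\nu\|\tilde MP\|$.*

*Proof.* We have $P'=gQ(Q^\top g^2Q)^{-1}Q^\top g$. Hence $P'-P=(g-1)PR_1+PR_2$ with $\|R_1\|_{op}\le C$ and $\|R_2\|_{op}\le Ca$. Since $\tilde M$ commutes with $g$, this gives the bounds on $P'-P$ and $G(P'-P)$. The others follow from $\xi'_G-\xi_G=(1-P')G(P'-P)-(P'-P)GP$. ∎

**Lemma A.3.** *On $\mathcal O_2$ there is an equivariant, traceless, symmetric matrix $\hat A(P)$ with the following properties. Put $a=\|\hat A\|_{op}$, $g=1+\hat A$ and $\hat P=g\cdot P$. Then $a1_{\mathcal O_2}\prec\varepsilon$ and $\Pr(\mathcal O_2,\ a>\eta)\le Ce^{-c\sqrt n\,m}$. On $\mathcal G=\mathcal O_2\cap\{a\le2\eta\}$,*
$$B(\hat P)=0,\qquad\|B+2H\hat A\|\le Ca\nu\|\hat A\| .\tag{A.6}$$

*Proof.* Let $\mathcal B=\{A:\|A\|_{op}\le\delta\}$, where $\delta$ is a small absolute constant. The derivative of $A\mapsto B((1+A)\cdot P)$ in direction $A'$, paired with $A''$, is $2h(A'',A'(1+A)^{-1})$ evaluated at $(1+A)\cdot P$. By Lemma A.2, this derivative differs from $2H$ by at most $C\nu\|A\|_{op}$ in operator norm. Therefore
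$$\Psi_P(A)=A-B((1+A)\cdot P)/(2n\theta)$$
is $1/2$-Lipschitz on $\mathcal B$. Compose it with the nearest-point projection onto $\mathcal B$, and let $\hat A$ be the unique fixed point. If $a<\delta$, then $\hat A$ is a fixed point of $\Psi_P$ itself, and (A.6) follows.

Let $P,P'\in\mathcal O_2$ and $g\in1+\mathcal B$. Since $(1-g\cdot P')gP'=0$, we have $\|g\cdot P-g\cdot P'\|\le C\|P-P'\|$. By (A.5) and Lemma A.2,
$$\|B(g\cdot P)-B(g\cdot P')\|\le C\sqrt\nu\|P-P'\| .$$
So $\hat A$ is $C\nu^{-1/2}$-Lipschitz on $\mathcal O_2$.

For a unit vector $u$, extend $u^\top\hat Au$ to a bounded function with the same Lipschitz constant. Its mean is $O(e^{-c\sqrt n\,m})$, because $E\hat A1_{\mathcal O_2}=0$. Since $D\nu\varepsilon^2=k$, concentration and a net of size $9^k$ give $\Pr(\mathcal O_2,\ a>t\varepsilon)\le e^{-ct^2k}$ for $t\ge C$. ∎

In the interior of $\mathcal G$, the matrix $\hat A$ is smooth by the implicit function theorem. The three norms that define $\mathcal G$ are invariant, and their Lipschitz constants are polynomial in $nm$. So there is an invariant cutoff $\chi$ with a polynomial Lipschitz constant that vanishes off $\mathcal G$ and equals $1$ on $\mathcal O_1\cap\{a\le\eta\}$.

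Below, (A.2) and (A.4) are applied to functions of $\hat P$ after multiplication by $\chi$. These functions and their gradients are polynomially bounded on $\mathcal G$. The region $\chi\ne1$ therefore contributes $O((nm)^Ce^{-c\sqrt n\,m})$, and we omit such terms. Hats mark quantities evaluated at $\hat P$.

**Lemma A.4.** *Let $A_M=\hat H^{-1}\hat{\mathcal K}M$ and $\pi_M=\hat\xi_{A_M}$. Then*
$$\nabla\langle M,\hat Z\rangle=2\Gamma_M,\qquad\Gamma_M=g(\hat\xi_M-\pi_M)g^{-1}.$$
*Moreover, $\partial_M\langle M,\hat Z\rangle=2\|\hat\xi_M\|^2-2\|\pi_M\|^2$ and $\partial_A\hat Z=0$.*

*Proof.* The vector $\pi_M$ is the orthogonal projection of $\hat\xi_M$ onto the span of the $\hat\xi_A$. Let $O$ be an antisymmetric $k\times k$ matrix. For symmetric $G$ we have $2\hat h(G,O)=\operatorname{tr}([G,\tilde O]\hat P)$. This vanishes for $G=\tilde M$. It also vanishes for $G=\tilde A$, because $\hat P_2=\nu1$. So $\hat\xi_M-\pi_M$ is orthogonal to $\hat\xi_{A'}$ for every $k\times k$ matrix $A'$.

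A variation $\tau$ of $P$ varies $\hat P$ by $(1-\hat P)g\tau g^{-1}\hat P+\hat\xi_{A'}$, where $A'=(dg)g^{-1}$. This variation is orthogonal to $\pi_M$, since $B(\hat P)$ stays zero. Hence
$$d\langle M,\hat Z\rangle=2\langle\hat\xi_M-\pi_M,\ g\tau g^{-1}\rangle=2\langle\Gamma_M,\tau\rangle ,$$
and $\Gamma_M$ is tangent at $P$. For $\tau=\xi_G$ we have $(1-\hat P)g\tau g^{-1}\hat P=\hat\xi_{gGg^{-1}}$. Taking $G=\tilde M$ and $G=\tilde A$ gives the last two claims. ∎

## Appendix B. Proofs of Theorem 2.1 and Corollary 2.2

After an orthogonal transformation of the sample and whitening, the centered data are $n$ independent standard Gaussian matrices. Whitening does not change $T_W$ or $T_L$. Stack these matrices into an $nK\times I$ matrix $X$. The projection $P$ onto its column space is uniformly distributed. It suffices to prove each assertion along a subsequence of any given subsequence.

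### B.1 The Wald statistic

**Lemma B.1.** *The law of $\frac nNT_W-\frac12p(p-n)$ is unchanged if $(K,I)$ is replaced by the reduced pair. For that pair, the variable equals $\frac12nk^2\|\hat Z\|^2$.*

*Proof.* Apply the definitions of $P_1,P_2,B,Z$ with $(k,m)=(K,I)$. Let $Y$ be the stack of the matrices $Y_i$ whitened by the estimators, scaled so that $\widehat C=n^{-1}\sum_i\mathrm{vec}\,Y_i(\mathrm{vec}\,Y_i)^\top$.

The second equation in (2.1) says that $YY^\top/(nK)$ is the projection $\hat P=\widehat U^{-1/2}\cdot P$. The first says that $B(\hat P)=0$. Conversely, any positive definite $g$ with $B(g\cdot P)=0$ gives a solution with $\widehat U=g^{-2}$. The Gram matrix of the $Y_i$ is $nK\hat P_1$, so $\|\widehat C\|^2=K^2\|\hat Z\|^2+p^2/n$. Since $\operatorname{tr}\widehat C=p$,
$$\tfrac nNT_W-\tfrac12p(p-n)=\tfrac12nK^2\|\hat Z\|^2 .$$

The law of the left side is symmetric in $K$ and $I$. Also $1-g\cdot P=g^{-1}\cdot(1-P)$. So replacing $P$ by $1-P$, which is uniform of rank $nK-I$, replaces $\hat Z$ by $-\hat Z$. These two operations generate the reduction. ∎

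If $k=1$, then $\hat Z=P-\frac mn1$ has constant norm. In the exceptional case mentioned after (2.2), the reduction reaches $m=nk$, where $\hat Z=0$. Assume from now on that $k\ge2$, and put $F=\|Z\|^2$.

**Lemma B.2.** *We have $EF=2c_n\theta$. If $m\to\infty$, then $\sigma^2=\operatorname{Var}F\sim4\rho^2(1-\rho)^2(1-k^{-2})$, and $(F-EF)/\sigma$ is asymptotically standard normal.*

*Proof.* The mean follows from (A.3). For the variance, consider the four-index tensor
$$\mathsf T=\sum_M\tilde M\otimes\tilde M-\frac{c_n}{c_D}\sum_GG\otimes G,$$
where $G$ runs over an orthonormal basis of traceless symmetric $D\times D$ matrices. Every contraction of two indices of $\mathsf T$ vanishes. Hence $\langle\mathsf T,P\otimes P\rangle=F-EF$. Also
$$\|\mathsf T\|^2=k^2nc_n-Dc_n^2/c_D\sim\tfrac12D^2(1-k^{-2}).$$

The tensor $EP^{\otimes4}$ is $O(D)$-invariant, so it is a linear combination of pairings of its eight indices. Only the $24$ pairings that join one copy of $\mathsf T$ to the other contribute to $\sigma^2$. Their coefficients are found by taking four distinct index values. Eight of them fix $\mathsf T$ and have coefficient $w=EP_{12}^2P_{34}^2$. The other sixteen have coefficient $w'=EP_{12}P_{23}P_{34}P_{41}$. Thus $\sigma^2=\{8w+O(|w'|)\}\|\mathsf T\|^2$.

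The entries of $P-\rho1$ are $\prec\sqrt{\rho/D}$, by the beta law of $u^\top Pu$. Apply (A.2) with $\ell_G=P_{12}$, for which $\partial_GP=GP+PG-2PGP$. We have
$$\partial_GP_{12}=\tfrac12(P_{11}+P_{22})-P_{11}P_{22}-P_{12}^2 ,$$
while every term of $\partial_GP_{23}$, $\partial_GP_{34}$ and $\partial_GP_{41}$ contains an off-diagonal entry. Therefore
$$Dw=\rho(1-\rho)\theta/D+O((\rho/D)^{3/2}),\qquad Dw'=O((\rho/D)^{3/2}).$$
The error terms have relative order $m^{-1/2}$, which proves the variance formula.

Put $t(P)=\sum_M\|\xi_M\|^2$. By (A.1),
$$t(P)=\text{const}-\tfrac12\|B\|^2-\tfrac12\langle P,P^\Gamma\rangle .\tag{B.1}$$
Here $\|B\|^2\prec m/n$, and the last term is $C\sqrt m$-Lipschitz. So $t-Et=o(m)=o(D\sigma)$ in $L^2$. Moreover,
$$-\Delta F=4D(F-EF)-8(t-Et),$$
which gives $E|\nabla F|^2\sim4D\sigma^2\asymp m^2/D$.

Now $|\nabla F|=4\|\xi_Z\|$. In a unit direction, the derivative of $Z$ has norm at most $2\sqrt s$. Since $\|Z\|_{op}\le s$, the derivative of $\xi_Z$ has norm at most $Cs$. By (A.4), $|\nabla F|$ has standard deviation $O(\bar s/\sqrt D)=o(m/\sqrt D)$. Hence $|\nabla F|^2/(4D\sigma^2)\to1$ in $L^1$.

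Let $\bar F=(F-EF)/\sigma$, and let $\phi$ be bounded with bounded derivative. Integrating $-\phi(\bar F)\Delta F$ by parts gives $E\bar F\phi(\bar F)-E\phi'(\bar F)\to0$. This is Stein's characterization of the normal limit. ∎

**Lemma B.3.** *If $m\to\infty$, then $\|\hat Z\|^2=F-1/n+o_P(\rho)$.*

*Proof.* Put $Y=\hat Z-Z$ and $\kappa=\sum_M\|\pi_M\|^2$. By Lemmas A.1 and A.2,
$$\kappa\le C\|\hat{\mathcal K}\|^2/\nu\le C(\|\mathcal K\|^2/\nu+a^2nm)\prec k .$$
By Lemmas A.2 and A.4,
$$\|\Gamma_M-\xi_M\|\le Ca\|\tilde MP\|+C\|\pi_M\| .\tag{B.2}$$
So $\|\nabla Y\|^2\prec k$, and (A.4) gives $\|Y\|^2\prec1/n$.

*Step 1: fluctuations.* The gradient of $\|\hat Z\|^2-F$ is $4(\Gamma_Z-\xi_Z)+4\Gamma_Y$. We have
$$\|\Gamma_Y\|^2\le Cs\|Y\|^2\prec\bar s/n,\qquad a^2\|\tilde ZP\|^2\prec\varepsilon^2\bar s\nu=\bar s/n,$$
$$\|\pi_Z\|^2\le C(\|\mathcal KZ\|^2/\nu+a^2\|\tilde ZP\|^2)\prec\bar s/n .$$
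By (B.2), the variance of $\|\hat Z\|^2-F$ is at most
$$C\bar s/(nD)=C\rho^2(\varepsilon^2+m^{-2})=o(\rho^2).$$
It remains to compute its mean, which is $2E\langle Z,Y\rangle+E\|Y\|^2$.

*Step 2: the cross term.* By (A.2) and Lemma A.4,
$$D\,E\langle Z,Y\rangle=2E\{t(\hat P)-t(P)-\kappa\}.$$
By (B.1), $|t(\hat P)-t(P)|\le\|B\|^2+Cam\prec m/\sqrt n$. Hence
$$E(\|\hat Z\|^2-F)=-4E\kappa/D+E\|Y\|^2+o(\rho).\tag{B.3}$$
The first two terms on the right are $O(1/n)$, and $1/n=\rho/\nu$. This proves the lemma if $\nu\to\infty$. So assume that $\nu$ is bounded, and allow constants to depend on the bound. Then $k\to\infty$ and $\omega=\eta+\rho\to0$.

*Step 3: evaluation of $\kappa$.* Write $\mathcal K=\mathcal K_1-\mathcal K_2$, where
$$\langle A,\mathcal K_1M\rangle=\ell_{M\otimes A},\qquad\langle A,\mathcal K_2M\rangle=\langle P\tilde AP,P\tilde MP\rangle .$$
On $\mathcal G$, both at $P$ and at $\hat P$, we have $\|H-\nu1\|_{op}\le C\omega$ and
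$$\|P\tilde AP\|^2=\operatorname{tr}A^2P_2-h(A,A)\le C\omega\|A\|^2,\qquad\sum_M\|P\tilde MP\|^2\le Cm .\tag{B.4}$$
The second bound comes from (A.1). Thus $\|\mathcal K_2\|^2+\|\hat{\mathcal K}_2\|^2\le C\omega m$.

The matrices $M\otimes A$ are orthonormal, so $\|\mathcal K_1\|^2\le m$ and $\|\hat{\mathcal K}_1-\mathcal K_1\|\le\|\hat P-P\|\le C\eta\sqrt m$. Therefore
$$\sum_M\|A_M-\mathcal K_1M/\nu\|^2\le C\omega m .\tag{B.5}$$
By (A.3), $E\|\mathcal K_1\|^2=2\theta c_nc_k\sim m/2$. It follows that $E\kappa\sim m/(2\nu)=k/2$ and $E\langle\mathcal K,\mathcal K_1\rangle\sim m/2$.

*Step 4: the leading part of $Y$.* Let $L=\mathcal K_1^\top B$. Then $\langle M,L\rangle=\ell_{M\otimes B}$, and
$$\tfrac12\nabla\langle M,Y+L/\nu\rangle=\big(g\hat\xi_Mg^{-1}-\xi_M+\xi_{M\otimes B}/\nu\big)-\big(g\pi_Mg^{-1}-\xi_{\mathcal K_1M}/\nu\big).$$
By (B.5) and Lemma A.2, the squared norms of the second bracket sum over $M$ to $O(\omega m)$.

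For the first bracket, write
$$g\hat Pg^{-1}=g^2Q(Q^\top g^2Q)^{-1}Q^\top=P+\mathcal E .$$
Here $\mathcal E=\mathcal EP$ and $\|\mathcal E-2\xi_{\hat A}\|_{op}\le Ca^2$. Since $g$ commutes with $\tilde M$, the first bracket equals
$$(1-P)\tilde M(\mathcal E+\tilde BP/\nu)-\mathcal EP\tilde MP-\mathcal E\tilde M\mathcal E .$$
By (A.6) and (B.4),
$$\|\mathcal E+\tilde BP/\nu\|^2\le C\omega\|\hat A\|^2+Ca^4m\prec\omega m/n .$$
The squared norms of the other two terms sum over $M$ to at most $Ca^2m+Ca^4nm\prec m/n$. Altogether $\|\nabla(Y+L/\nu)\|^2\prec\omega m$. By (A.4), $E\|Y+L/\nu\|^2=o(1/n)$, and so
$$E\|Y\|^2=-E\langle Y,L\rangle/\nu+o(1/n).$$

*Step 5: evaluation of $E\|Y\|^2$.* We have $L=\sum_A\ell_A\,\mathcal K_1^\top A$, and Lemma A.4 gives $\partial_AY=-2\mathcal K^\top A$. By (A.2),
$$D\,E\langle Y,L\rangle=-2E\langle\mathcal K,\mathcal K_1\rangle+2E\sum_Ah(Y\otimes A,A).$$
By (A.1), the last sum equals
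$$c_k\langle Y,Z\rangle-\tfrac12\operatorname{tr}YP_1^2-\operatorname{tr}P\tilde Y(P^\Gamma/2-P/k).$$
Since $\operatorname{tr}YP_1^2=\operatorname{tr}YZ(P_1+\frac mn1)$, its modulus is at most $C\|Y\|\{(k+s)\|Z\|+\sqrt{ms}\}\prec m/\sqrt n$. Thus $D\,E\langle Y,L\rangle\sim-m$ and $E\|Y\|^2\sim1/n$.

The right side of (B.3) is therefore $-2/n+1/n+o(\rho)$. ∎

*Proof of Theorem 2.1(i).* If $m$ is bounded, pass to a subsequence with $(k,m)$ fixed. Then $\rho\to0$, and the claim follows from Lemma B.1 and Theorem 1.1.

If $m\to\infty$, then $2d_*\sim q^2(1-k^{-2})$. Lemma B.2 gives $\frac12nk^2\sigma\sim(1-\rho)\sqrt{2d_*}$ and
$$\tfrac12nk^2EF=\tfrac12\{nq-m^2+(1-\rho)(q-m)\}+O(q/n).$$
By Lemma B.3, replacing $F$ by $\|\hat Z\|^2$ subtracts $k^2/2+o_P(q)$. Adding $p(p-n)/2$ gives the centering $\mu_W+o(q)$. Both sides of the assertion are thus asymptotically normal with the same centering and scale. ∎

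### B.2 The likelihood ratio statistic

Here $(k,m)=(K,I)$. Write $a,b$ for $a_{il},b_{il}$, and put $u=iK+l$, which runs through $0,\dots,p-1$. Then
$$\sum(b-a)=\frac{d+e_K}2,\qquad b-a\ge\frac{3u}8,\qquad\frac{3n}8\le b\le\frac n2+1 .\tag{B.6}$$
For fixed dimensions, $\mu_L\to d$ and $\sigma_L^2\to2d$, so Theorem 1.1 applies. Assume therefore that $I\to\infty$.

Let $\Lambda$ be the likelihood ratio statistic for the hypothesis $\Sigma=V\otimes1$, and let $\mathcal W$ be the $p\times p$ Wishart matrix of the data. Then
$$\log\det\mathcal W=K\log\det X^\top X-p\log K-\Lambda/N .$$
Under that hypothesis, $X^\top X$ is complete and sufficient and $\Lambda$ is ancillary. By Basu's theorem they are independent, so their cumulants can be subtracted. Bartlett's decomposition of the two determinants and Gauss's multiplication formula for $\psi$ show that the $j$th cumulant of $\Lambda/N$ is
$$\kappa_j=\sum\int_a^b|\psi^{(j)}(x)|\,dx .$$
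For $x\ge1/2$ we have $|\psi^{(j)}(x)|\asymp x^{-j}$, with constants depending on $j$. In particular, $N^2\kappa_2\ge cp^2$.

If $p\le n/2$, then $\kappa_j\asymp p^2n^{-j}$. If $p>n/2$, then $\kappa_2\ge c$ and $\kappa_j\le C_j(n-p+1)^{2-j}$ for $j\ge3$. If $n-p$ is bounded, then in addition $\kappa_2\to\infty$, by (B.6). In all cases $\kappa_j/\kappa_2^{j/2}\to0$ for $j\ge3$. So $\Lambda$ is asymptotically normal with mean $N\kappa_1$ and variance $N^2\kappa_2$.

On $\mathcal G$, put $A_*=\log g$ and
$$\varphi(t)=\log\det(Q^\top e^{2t\tilde A_*}Q)-2t\nu\operatorname{tr}A_* .$$
Then $T_L=\Lambda+NK\varphi(1)$. Also $\varphi(0)=\varphi'(1)=0$, and $\varphi''(t)$ is $4h(A_*,A_*)$ evaluated at $e^{tA_*}\cdot P$. By Lemma A.2 and (A.6),
$$-\varphi(1)=\int_0^1t\varphi''(t)\,dt=2n\theta\|\hat A\|^2(1+O(\eta))=\frac{\|B\|^2}{2n\theta}(1+O(\eta)).$$

By (A.3), $E\|B\|^2=2n\theta e_K/D\asymp K\nu/n$. The gradient of $\|B\|^2$ is $4\xi_B$, and $\|\xi_B\|\prec\nu^{3/2}\varepsilon\sqrt K$. So $\|B\|^2$ has standard deviation $O(\nu/n)$. Therefore
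$$T_L=\Lambda-e_K+O_P(K+\eta K^2)=\Lambda-e_K+o_P(p).$$
Since $\sigma_L^2\sim N^2\kappa_2\ge cp^2$, this proves (ii). ∎

### B.3 The Frobenius statistic

Assume $k=K\le m=I$ and normalize so that $\|\Sigma\|=1$. Then $r=(\operatorname{tr}\Sigma)^2$. Let $x_i$ be the vectorized whitened observations, and put
$$S=n^{-1}\sum_ix_ix_i^\top,\qquad S_V=X^\top X/D,\qquad Q=X(X^\top X)^{-1/2}.$$
The matrices $Q$ and $S_V$ are independent. On $\mathcal G$, the separable estimator based on $S$ has factors $U_0=g^{-2}$ and $V_0=X^\top g^2X/D$, and
$$T_F=\frac{n^2}N\|\mathcal L(S-V_0\otimes U_0)\|^2 .$$

We use two known bounds. First, $\|S_V\|_{op}$ and $\|S_V^{-1}\|_{op}$ are $O_P(1)$, because $\rho\le1/2$ (Davidson and Szarek, 2001). Second, we use Pisier's inequality in the form of Theorem C.1 in the supplement to Franks et al. (2026). For $t\ge2$, with probability at least $1-t^{-c(k+m)}$,
$$\|X^\top\tilde AX\|\le Ct^2\sqrt n\,(k+m)\|A\|\quad\text{for all traceless }A.\tag{B.7}$$

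*Step 1: linearization.* Let $U_1$ be the traceless part of the $k\times k$ partial trace of $QS_VQ^\top/\nu$. Then $(1-\Pi)S=S_V\otimes1+1\otimes U_1$. Hence $S-V_0\otimes U_0=\Pi S-R$, where
$$R=(V_0-S_V)\otimes1+(V_0-1)\otimes(U_0-1)+1\otimes(U_0-1-U_1).$$
Let $|\cdot|$ be the Frobenius norm divided by the square root of the order of the matrix. We claim that $|R|=O_P(1/n)$. Note that $\varepsilon\sqrt\rho=1/n$ and $\varepsilon^2\le1/n$.

By (B.7), $|V_0-S_V|=O_P(\varepsilon\sqrt\rho+\varepsilon^2)$. Also $|V_0-1|=O_P(\sqrt\rho)$ and $|U_0-1|=O_P(\varepsilon)$. This handles the first two terms of $R$.

For the third, (B.7) gives $\|P\tilde AP\|^2=O_P(\nu\rho)\|A\|^2$ uniformly in $A$. Hence $\|H/\nu-1\|_{op}=O_P(\varepsilon+\rho)$. By (A.6),
$$|U_0-1-B/\nu|\le|2\hat A+B/\nu|+Ca^2=O_P(1/n).$$
Given $Q$, the variable $\langle A,U_1-B/\nu\rangle$ has mean zero and variance $2\|P\tilde AP\|^2/(D\nu^2)$. By (A.3), $E\|P\tilde AP\|^2=n(\rho-\theta)\|A\|^2\le Cn\rho^2\|A\|^2$. Summing over a basis gives $E|U_1-B/\nu|^2\le C/n^2$, and the claim follows.

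The matrix $R$ is equivariant under $O(I)\times O(K)$. So the expectation of $R^2$ over any invariant event is a multiple of the identity. Since $\|\mathcal LR\|^2\le\operatorname{tr}\Sigma^2R^2$, restricting to the events $\{|R|\le t/n\}$ shows that $\|\mathcal LR\|=O_P(1/n)$.

Put $\zeta_i=\mathcal L\Pi(x_ix_i^\top)$. These are iid and centered, with covariance $W$. Since $\operatorname{tr}W\le2r$, we obtain
$$T_F=\Big\|n^{-1/2}\sum_i\zeta_i\Big\|^2+O_P(\sqrt{r/n}).\tag{B.8}$$

*Step 2: the diagonal terms.* Work in a product eigenbasis of $\Sigma$, with eigenvalues $\sigma_a$. Let $e$ run over the normalized symmetric matrix units, and put $\lambda_e=\sigma_a\sigma_b$ for the unit at position $(a,b)$. Then $\frac12\le\sum\lambda_e^2\le1$ and $\|\Pi e\|^2\ge(1-1/K)(1-1/I)\ge\frac14$. Hence $\frac18\le\operatorname{tr}W^2\le4$.

We have $\|\zeta_1\|^2=\sum_e\lambda_e\{x_1^\top(\Pi e)x_1\}^2$, and each $\Pi e$ is traceless. The Wiener chaos expansion gives
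$$\operatorname{Var}\|\zeta_1\|^2\le32\|J\|^2+24,\qquad J=\sum_e\lambda_e(\Pi e)^2 .$$
The map $\Pi$ is a signed sum of four maps $\Pi'$: the identity, the two normalized partial traces, and the normalized trace. Each is positive, unital and contractive in Frobenius norm. Kadison's inequality $(\Pi'e)^2\le\Pi'(e^2)$ and the bound $\sum\lambda_ee^2\le(\operatorname{tr}\Sigma)\Sigma$ give
$$0\le J\le4\sqrt r\sum_{\Pi'}\Pi'(\Sigma).$$
So $\|J\|\le16\sqrt r$, and $n^{-1}\sum_i\|\zeta_i\|^2=\operatorname{tr}W+O_P(\sqrt{r/n})$.

*Step 3: the off-diagonal terms.* In $n^{-1}\sum_{i\ne j}\langle\zeta_i,\zeta_j\rangle$, replace the $\zeta_i$ one at a time by independent Gaussian vectors with covariance $W$. The part that depends on $\zeta_i$ is $2\langle\zeta_i,y\rangle/n$, where $y$ is the sum of the other vectors. Its first two conditional moments are unchanged by the replacement. By Gaussian hypercontractivity,
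$$E|\langle\zeta_i,y\rangle|^3\le C\,E\langle y,Wy\rangle^{3/2}\le C(n\operatorname{tr}W^2)^{3/2}.$$
The total change in the expectation of a function with bounded third derivative is thus $O(n^{-1/2})$.

For the Gaussian vectors, the diagonal part is $\operatorname{tr}W+O_P(n^{-1/2})$, and the full squared norm has exactly the law of $\sum\gamma_j\chi_1^2(j)$. This Gaussian quadratic form has variance at least $1/4$. By Carbery and Wright (2001), it falls in any interval of length $t$ with probability at most $C\sqrt t$. Together with (B.8) and Step 2, this gives convergence in Kolmogorov distance and proves (iii). ∎

### B.4 Proof of Corollary 2.2

Assume $K\le I$.

(a) By (B.6),
$$\mu_L-d=\sum\int_a^b\{N\psi'(x)-2\}\,dx .$$
If $p\le n/2$, this is $O(p^3/N)$, and similarly $\sigma_L^2=2d\{1+O(p/N)\}$. Since $\sqrt d\asymp p$, the condition is sufficient.

Conversely, $N\psi'(x)-2\ge2(N-2x)/N$ and $N-a-b\ge u/2$. Therefore
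$$\mu_L-d\ge\frac3{8N}\sum u^2\ge cp^3/N .$$
If $p^2/N$ stays away from zero, the two asymptotically normal laws have centers at least $c\sqrt d$ apart.

(c) If $I/(nK)\to0$, then eventually $(k,m)=(K,I)$. Also $\rho\to0$ and $\mu_W-d=o(\sqrt d)$, so Theorem 2.1(i) gives the claim.

Suppose instead that $I/(nK)\ge c$. Then $\sqrt{2d}\ge(\sqrt3/2-o(1))p\to\infty$. If no reduction step is needed, the approximating law in (i) has standard deviation at most $(1-c)\sqrt{2d}$. Otherwise $I>nK/2$ and $k\le K$, and its standard deviation is at most
$$(1-\rho)q=\frac{nKI-K^2-I^2+k^2}n\le p\Big(1-\frac I{nK}\Big)\le\frac p2 .$$
In either case, Fatou's lemma excludes approximation by $\chi^2_d$.

(b) The last argument applies equally to $T_W$, so $I/(nK)\to0$ is necessary. It also follows from $p/N\to0$. Under it, (c) gives $T_W=\frac nNT_W+d/n+o_P(\sqrt d)$. The shift $d/n$ is $o(\sqrt d)$ exactly when $p/N\to0$. ∎
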